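\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{expl}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title[Birational superrigidity is not locally closed]
{A short proof that birational superrigidity is not locally closed}
\author{Claude}
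\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Zhuang's theorem that the birationally superrigid members of a family of Fano varieties need not form a locally closed set. The main step is a pigeonhole argument that finds multilinear polynomials in a multiplier ideal. It applies to smooth hypersurfaces, smooth double covers and the singular central fiber at the same time. In the appendix we examine the hypotheses of the original statement.
\end{abstract}

\maketitle

\section{Introduction}

Birational superrigidity is a strong form of irrationality. A $\bQ$-factorial terminal Fano variety $X$ of Picard number one has this property if the only birational maps from $X$ to total spaces of Mori fiber spaces are isomorphisms (see \cite{Che05}). To build a moduli space of such varieties, one needs to know how the property behaves in families. It is constructible \cite[Corollary 7.8]{SC11}, but neither it nor birational rigidity is open \cite{CP17,CG17}. Zhuang \cite{Zhu19} showed that it is not even locally closed. In this note we give a simpler proof of his result.

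In Zhuang's example, hypersurfaces specialize to double covers. Put $n=2m-1$. Let $f_s$ and $g_s$ be forms of degrees $2m$ and $m$ in $x_0,\dots,x_{n+1}$, with coefficients in $\bC[s]$, and let $F_s,G_s\subseteq\bP^{n+1}$ be their zero loci. With $y$ a variable of weight $m$, consider
\[
\cX=(y^2-f_s=ty-g_s=0)\subseteq\bP(1^{n+2},m)\times\bA^2_{s,t}.
\]
The fiber $\cX_{s,t}$ is the hypersurface $(t^2f_s=g_s^2)\subseteq\bP^{n+1}$ when $t\ne0$, and a double cover of $G_s$ with branch divisor $F_s\cap G_s$ when $t=0$.

\begin{thm}[{\cite[Theorem 1.1]{Zhu19}}]\label{thm:original}
Let $m\gg0$ and $x\in\bP^{n+1}$. Suppose that
\begin{enumerate}
\item $F_0$ and $G_0$ are smooth away from $x$, and have ordinary singularities at $x$ of multiplicities $2m-2$ and $m-1$ respectively;
\item $F_0\cap G_0$ has a smooth complete intersection as its projective tangent cone at $x$;
\item the fibers $\cX_{s,t}$ with $s\neq0$ are smooth.
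\end{enumerate}
Then the birationally superrigid fibers are exactly $\cX_{0,0}$ and those with $s\ne0$.
\end{thm}

We prove a more precise statement about individual fibers, which does not involve (3).

\begin{thm}\label{thm:fibers}
Let $m\gg0$ and assume \textup{(1)} and \textup{(2)}. Then
\begin{itemize}
\item[(a)] every smooth fiber of $\cX$ is birationally superrigid;
\item[(b)] $\cX_{0,0}$ is birationally superrigid;
\item[(c)] $\cX_{0,t}$ is not birationally superrigid for $t\neq0$, with at most two exceptional values of $t$. There are no exceptions if $f_0$ is general.
\end{itemize}
If $\cX_{0,0}$ has only one singular point, then $m\ge250$ suffices.
\end{thm}

\begin{cor}\label{cor:main}
In every odd dimension $n\ge499$, birational superrigidity is not a locally closed condition in families.
\end{cor}

Theorem \ref{thm:fibers} gives the conclusion of Theorem \ref{thm:original} over any open subset of $\bA^2$ on which (3) holds, apart from at most two points other than the origin. These exceptions are not mentioned in \cite{Zhu19}, but they do occur (Example \ref{expl:exception}). They leave Theorem \ref{thm:original} true as stated for a formal reason: given (1), condition (3) cannot hold over the entire plane (Proposition \ref{prop:global}). Thus Theorem \ref{thm:original} is best read near the origin, and its substance is Theorem \ref{thm:fibers}, whose hypotheses hold for general forms with the given multiplicities at $x$.

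As in \cite{Zhu18,Zhu19}, we start from a movable boundary $M\sim_\bQ-K_X$ and blow up the singular point, if there is one. Multiplicity bounds and Corti's inequality then show that $\frac43M$ is klt outside a set of small dimension. At this stage the earlier proofs (see also \cite{Kol19,dF21}) cut the variety down until the non-klt locus is finite, and follow the maximal singularity by inversion of adjunction. They then compare Nadel vanishing with a lower bound for the colength of a multiplier ideal. That bound rests on degeneration to monomial ideals, semicontinuity of log canonical thresholds, Howald's formula and a count of lattice points.

We replace these steps by a dimension count on the uncut variety. By Nadel vanishing, the Hilbert function of the non-klt scheme is a polynomial of degree at most $4$. On the other hand, multilinear polynomials in $r$ variables form a space of dimension $2^r$. So once $r$ is large, the multiplier ideal contains a nonzero multilinear polynomial in any $r$ of the local coordinates. A product of such polynomials in disjoint sets of variables is multilinear, hence log canonical, and this rules out maximal singularities.

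The argument is the same for $t=0$ and $t\ne0$, so we do not use de Fernex's theorem on smooth hypersurfaces \cite{dF13}. We also avoid the inductive multiplicity bound for weighted complete intersections in \cite[\S3]{Zhu19}, by restricting to a general divisor of degree $m$ instead of $(y=0)$. The weighted blowup and the splitting of a cycle in Lemma \ref{lem:small} are taken from \cite[\S\S4--5]{Zhu19}. Log canonicity of multilinear polynomials is known (see \cite[Lemma 3.3]{BMW24}); we include a direct proof. The number $2^r$ has a counterpart in \cite[\S3]{Zhu18}, where the vertices of a cube are counted after the monomial degeneration.

The dimension count is carried out in \S\ref{sec:multilinear} and applied to superrigidity in \S\ref{sec:rigid}. Theorem \ref{thm:fibers} and Corollary \ref{cor:main} follow in \S\ref{sec:example}. The appendix treats three points that the original proof does not address: tangencies between $F_0$ and $G_0$, the exceptional fibers, and condition (3). It is not needed for Corollary \ref{cor:main}.

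\subsection*{Notation and conventions}

The ground field is $\bC$. A \emph{valuation} on a normal Gorenstein variety $Y$ means $v=\ord_\Gamma$ for a prime divisor $\Gamma$ over $Y$, and $A_Y(v)$ is its log discrepancy. A \emph{boundary} $\Delta=a\cM$ is a nonnegative rational multiple of a linear system of Cartier divisors, and $v(\Delta)=a\min_{D\in\cM}v(D)$. It is \emph{movable} if $\cM$ has no fixed component. In that case $(Y,\Delta)$ is canonical if and only if $v(\Delta)\le A_Y(v)-1$ for all $v$. The multiplier ideal $\cJ=\cJ(Y,\Delta)$ is cosupported on the non-klt locus, and
\begin{equation}\label{eq:J}
v(\Delta)<A_Y(v)+v(\cJ)\qquad\text{for all }v.
\end{equation}
We use the following standard results.
\begin{itemize}
\item[(S1)] \emph{Noether--Fano} \cite[Theorem 1.4.1]{Che05}. A $\bQ$-factorial terminal Fano variety $X$ of Picard number one is birationally superrigid if $(X,M)$ is canonical for all movable $M\sim_\bQ-K_X$.
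\item[(S2)] \emph{Lefschetz} \cite[XI, 3.14]{Gro68}, \cite[Theorem 3.7]{Mor75}. A weighted complete intersection of dimension at least $4$ with isolated singularities, lying in the smooth locus of the ambient space, is locally factorial with Picard group generated by $\cO(1)$.
\item[(S3)] \emph{Pukhlikov--Suzuki} \cite[Proposition 5]{Puk02}, \cite[Proposition 2.1]{Suz17}. Let $T$ be a smooth complete intersection of codimension $c$ in projective space, with hyperplane class $H$. If an effective $\bQ$-cycle $Z$ on $T$ is rationally equivalent to $\mu H^k$, then the closed set $\{p:\mult_pZ>\mu\}$ has dimension less than $kc$.
\item[(S4)] \emph{Local inequalities.} Let $M=a\cM$ be movable, let $p\in Y$ be a smooth point, and let $D_1,D_2\in\cM$ have no common component. If $\mult_p(aD_1)\le1$, then $(Y,M)$ is canonical near $p$ \cite[3.14.1]{Kol97}. If $\mult_p(a^2D_1\cdot D_2)<4/\lambda^2$, then $(Y,\lambda M)$ is klt near $p$. The latter is Corti's inequality \cite[Theorem 3.1]{Cor00} on a general surface through $p$, combined with \cite[Theorem 7.5]{Kol97}.
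\item[(S5)] \emph{Nadel} \cite[\S9.4]{Laz04}. If $Y$ is projective, $D$ is Cartier and $D-K_Y-\Delta$ is ample, then $H^i(Y,\cJ(Y,\Delta)(D))=0$ for $i>0$.
\end{itemize}

\section{Multilinear polynomials}\label{sec:multilinear}

In this section we show that multilinear polynomials have mild singularities, and that multiplier ideals with small cosupport contain many of them. Here a polynomial is \emph{multilinear} if it has degree at most one in each variable.

\begin{lem}\label{lem:lc}
Let $z_1,\dots,z_n$ be local coordinates at a smooth point $p\in Y$, and let $h\ne0$ be a multilinear polynomial in the $z_i$. Then $v(h)\le A_Y(v)$ for every valuation $v$ whose center contains $p$.
\end{lem}

\begin{proof}
We claim that $\omega=dz_1\wedge\dots\wedge dz_n/h$ is a constant times a wedge product of forms of the types $dz_i$ and $d\varphi/\varphi$. Write $h=z_nh'+h''$, with $h',h''$ multilinear in the other variables. If $h'=0$, we split off the factor $dz_n$. Otherwise
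\[
\omega=\frac{dz_1\wedge\dots\wedge dz_{n-1}}{h'}\wedge\frac{dh}{h}.
\]
In both cases the claim follows by induction on the number of variables.

Let $v=\ord_\Gamma$ and let $\xi$ be a uniformizer at the generic point of $\Gamma$. There $d\varphi/\varphi$ differs from $v(\varphi)\,d\xi/\xi$ by a regular form, so $\omega$ has at most a simple pole along $\Gamma$. Its order along $\Gamma$ is $A_Y(v)-1-v(h)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:pigeonhole}
Let $Y$ be a projective klt Gorenstein variety, $L$ an effective Cartier divisor, $\Delta$ a boundary and $\cJ=\cJ(Y,\Delta)$. Let $d\ge0$ and $r\ge d+2$ be integers such that
\begin{itemize}
\item[(i)] $kL-K_Y$ and $kL-K_Y-\Delta$ are ample for all $k\ge2$;
\item[(ii)] $(Y,\Delta)$ is klt outside a closed set of dimension at most $d$;
\item[(iii)] $2^r>2r^d\,h^0(Y,(d+2)L)$.
\end{itemize}
Then for any $q\ge1$ and any $s_0,\dots,s_{qr}\in H^0(Y,L)$, there is a nonzero multilinear polynomial $h$ such that $h(s_1/s_0,\dots,s_{qr}/s_0)$ is a section of $\cJ^q$ over $(s_0\neq0)$.
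\end{prop}

\begin{proof}
We may assume that $q=1$: in general, divide $s_1,\dots,s_{qr}$ into $q$ blocks of size $r$ and multiply the polynomials obtained from the blocks.

Let $\Sigma$ be the subscheme defined by $\cJ$. By (ii), $P(k)=\chi(\Sigma,kL)$ is a polynomial of degree at most $d$. For $k\ge2$, the sheaves $\cJ(kL)$ and $\cO_Y(kL)$ have no higher cohomology, by (i) and (S5). Therefore
\[
0\le P(k)=h^0(\Sigma,kL)\le h^0(Y,kL)\qquad(k\ge2).
\]
Lagrange interpolation at $k=2,\dots,d+2$ now gives
\[
h^0(\Sigma,rL)=P(r)\le\sum_{j=0}^d\frac{r^d\,P(j+2)}{j!\,(d-j)!}
\le\frac{2^d}{d!}\,r^d\,h^0(Y,(d+2)L)<2^r.
\]
The multilinear polynomials in $r$ variables form a vector space of dimension $2^r$. Hence the linear map
\[
h\longmapsto s_0^r\,h(s_1/s_0,\dots,s_r/s_0)|_\Sigma\in H^0(\Sigma,rL)
\]
has a nonzero kernel.
\end{proof}

\section{Hypersurfaces and double covers}\label{sec:rigid}

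In this section we prove superrigidity of the smooth fibers and of the central fiber together. Let $m\ge250$, $n=2m-1$ and $t\in\bC$, and let
\[
X=(y^2-f=ty-g=0)\subseteq\bP(1^{n+2},m)
\]
be a complete intersection with isolated singularities. It misses the singular point of the ambient space. The class $H$ of $\cO_X(1)$ is base point free, $-K_X\sim H$ and $H^n=2m$. We assume that we are in one of the following two cases.

\smallskip
\emph{Case I.} $X$ is smooth. We set $Y=X$, $\pi=\mathrm{id}$ and $E=0$.

\smallskip
\emph{Case II.} With $u=x_{n+1}$, we have
\begin{equation}\label{eq:fg}
f=\alpha_0u^2+\alpha_1u+\alpha_2,\qquad g=\beta_0u+\beta_1
\end{equation}
for forms $\alpha_i,\beta_i$ in $x_0,\dots,x_n$. Moreover, the projection $(x_0:\dots:x_n)\colon X\dashrightarrow\bP^n$ contracts a divisor, and
\[
E=(y^2-\alpha_0=ty-\beta_0=0)\subseteq\bP(1^{n+1},m-1)
\]
is a smooth complete intersection.

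In this case let $\pi\colon Y\to X$ be the blowup of the point $x=(x_0=\dots=x_n=y=0)$ with weights $(1^{n+1},m-1)$. In the chart $u=1$, $x_0=\xi$, $x_i=\xi\zeta_i$, $y=\xi^{m-1}\eta$, the equations of $Y$ are
\[
\eta^2=\alpha_0+\xi\alpha_1+\xi^2\alpha_2,\qquad t\eta=\beta_0+\xi\beta_1,
\]
where the forms are evaluated at $(1,\zeta_1,\dots,\zeta_n)$. The $n+1$ charts of this kind cover the exceptional divisor. So that divisor is Cartier and isomorphic to $E$, and $Y$ is smooth along it. Its discrepancy is $(n+m-1)-(2m-2)-(m-1)=1$.

\smallskip
In both cases we write $H$ for $\pi^*H$ and put
\[
N=H-E\sim-K_Y,\qquad L=H+N.
\]
In Case II, $N$ is generated by $x_0,\dots,x_n$, and $N|_E\sim-E|_E$ is the class of $\cO_E(1)$, of degree $2m-2$. We record three properties.
\begin{itemize}
\item[(P1)] $aH+bN$ is ample for $a,b>0$. Indeed, the sections $x_i$ of $H$ and of $N$ define a finite morphism to a product of two projective spaces.
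\item[(P2)] At each smooth point $p\in Y$ there are sections $s_0,\dots,s_{n-1}$ of $L$ such that $s_0(p)\neq0$ and the $s_i/s_0$ $(i\ge1)$ are part of a system of local coordinates. Indeed, the affine coordinates of that product are ratios of sections of $L$ with a common denominator. Together with one more function ($y$ or $\eta$), they embed a neighborhood of $p$ in affine space.
\item[(P3)] $h^0(Y,6L)\le h^0(X,12H)=\binom{n+13}{12}$, since $12<m$.
\end{itemize}

\begin{thm}\label{thm:rigid}
If $Y$ is smooth, then $X$ is birationally superrigid.
\end{thm}

We begin with the multiplicity bound.

\begin{lem}\label{lem:mult}
Let $W$ be $X$ or, in Case II, $E$. Let $Z$ be an effective $\bQ$-cycle on $W$ rationally equivalent to $\mu\,c_1(\cO_W(1))^k$. Then $\mult_pZ\le\mu$ outside a closed set of dimension at most $2k$.
\end{lem}

\begin{proof}
The two varieties have equations of the same shape, so we treat $X$. A general member $T$ of the base point free system $|mH|$ is given by $y=\varphi$, where $\varphi$ is a form in the $x_i$. It is smooth and meets $Z$ properly. Eliminating $y$ identifies it with the ordinary complete intersection $(\varphi^2-f=t\varphi-g=0)\subseteq\bP^{n+1}$.

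Let $S=\{p:\mult_pZ>\mu\}$. Since $\mult_p(Z\cdot T)\ge\mult_pZ$ for $p\in T$, we get $\dim(S\cap T)<2k$ from (S3). As $T$ is ample, $\dim S\le2k$.
\end{proof}

Now fix a movable boundary $M\sim_\bQ H$ on $X$. Its strict transform is $\tM\sim_\bQ H-cE$, where $c=0$ in Case I and $c=\ord_EM$ in Case II.

\begin{lem}\label{lem:small}
We have $c\le1$. There is a closed set $S\subseteq Y$ of dimension at most $4$ outside which $(Y,\tM)$ is canonical and $(Y,\frac43\tM)$ is klt.
\end{lem}

\begin{proof}
In Case II, the curves $C\subseteq Y$ with $N\cdot C=0$ cover a divisor, so one of them is not in the base locus of $\tM$. It satisfies $E\cdot C=H\cdot C>0$ by (P1). Hence $0\le\tM\cdot C=(1-c)H\cdot C$ gives $c\le1$.

Write $\tM=a\cM$, choose $D_1,D_2\in\cM$ general, and put $D=aD_1$ and $Z=a^2D_1\cdot D_2$. By (S4), it is enough to show that
\[
\mult_pD\le1\qquad\text{and}\qquad\mult_pZ<\tfrac94
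\]
outside a closed set of dimension at most $4$. On $Y\setminus E$ this follows from Lemma \ref{lem:mult} for $X$. Along $E$, the first inequality follows from Lemma \ref{lem:mult} for $E$, because $D|_E\sim_\bQ cN|_E$.

For the second, write $Z=Z_1+Z_2$, where $Z_1$ collects the components contained in $E$. As a divisor on $E$, we have $Z_1\sim_\bQ bN|_E$ for some $b\ge0$, by (S2). The effective cycle $Z_2\cdot E=Z\cdot E-Z_1\cdot E$ on $E$ then has class $(c^2+b)(N|_E)^2$. Since $N$ is nef,
\[
0\le Z_2\cdot N^{n-2}=2m-(2m-2)(c^2+b).
\]
By Lemma \ref{lem:mult}, outside a closed subset of $E$ of dimension at most $4$ we obtain
\[
\mult_pZ\le\mult_pZ_1+\mult_p(Z_2\cdot E)\le b+(c^2+b)\le\frac{2m}{m-1}<\frac94.\qedhere
\]
\end{proof}

It remains to deal with the valuations centered in $S$.

\begin{lem}\label{lem:canonical}
Assume that $Y$ is klt. Then $v(\tM)\le A_Y(v)-1$ for every valuation $v$ whose center contains a smooth point $p$ of $Y$.
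\end{lem}

\begin{proof}
By Lemma \ref{lem:small} we may assume that the center lies in $S$. Then $A_Y(v)\ge n-4\ge16$. We apply Proposition \ref{prop:pigeonhole} with
\[
\Delta=\tfrac43\tM,\qquad d=q=4,\qquad r=\lfloor(n-1)/4\rfloor\ge124.
\]
Condition (i) follows from (P1), since $0\le c\le1$ and
\[
kL-K_Y-\lambda\tM\sim_\bQ\bigl(k-\lambda(1-c)\bigr)H+(k+1-\lambda c)N
\qquad(\lambda=0,\tfrac43).
\]
Condition (ii) is Lemma \ref{lem:small}. By (P3), condition (iii) follows from $2r^4\binom{4r+17}{12}<2^r$. This holds because the left side is less than $2^{110}$ at $r=124$, and from $r$ to $r+1$ it grows by a factor of at most $(1+1/r)^{16}<2$.

Using the sections in (P2), we obtain a nonzero multilinear polynomial $h$ in local coordinates at $p$ that lies in $\cJ^4$. By Lemma \ref{lem:lc}, $4v(\cJ)\le v(h)\le A_Y(v)$. Now \eqref{eq:J} gives
\begin{equation}\label{eq:final}
v(\tM)<\tfrac34\bigl(A_Y(v)+v(\cJ)\bigr)\le\tfrac{15}{16}A_Y(v)\le A_Y(v)-1,
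\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Since $K_Y=\pi^*K_X+E$, the variety $X$ is terminal. By (S2) it is factorial of Picard number one. For every movable $M\sim_\bQ-K_X$, the pair $(Y,\tM)$ is canonical by Lemma \ref{lem:canonical}. As
\[
K_Y+\tM=\pi^*(K_X+M)+(1-c)E
\]
and $c\le1$, so is $(X,M)$. We conclude by (S1).
\end{proof}

\section{Counterexample}\label{sec:example}

We now return to the family $\cX$. Take $x=[0:\dots:0:1]$ and expand $f=f_0$ and $g=g_0$ as in \eqref{eq:fg}. By (1), the forms $\alpha_0$ and $\beta_0$ define smooth hypersurfaces, so they are irreducible. Also $\beta_0\nmid\beta_1$, because $G_0$ is irreducible. By (2), $(\alpha_0=\beta_0=0)$ is a smooth complete intersection.

\begin{proof}[Proof of Theorem \ref{thm:fibers}]
Part (a) is Case I of Theorem \ref{thm:rigid}.

For (b), we check that $\cX_{0,0}$ belongs to Case II. Here $E$ is the double cover of $(\beta_0=0)$ branched along $(\alpha_0=\beta_0=0)$, so it is smooth. The cone $(\beta_0=\beta_1=0)$ is a divisor in $G_0$, and the projection from $x$ contracts its preimage. So Theorem \ref{thm:rigid} applies when $\cX_{0,0}$ is smooth away from $x$, which is the situation considered in \cite[\S5]{Zhu19}. Conditions (1) and (2) also allow $F_0$ and $G_0$ to be tangent somewhere; Proposition \ref{prop:tangent} covers that case.

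For (c), let $t\ne0$. The hypersurface $X=\cX_{0,t}$ has equation $\gamma_0u^2+\gamma_1u+\gamma_2=0$, where
\[
\gamma_0=t^2\alpha_0-\beta_0^2\ne0,\qquad
\gamma_1=t^2\alpha_1-2\beta_0\beta_1,\qquad
\gamma_2=t^2\alpha_2-\beta_1^2.
\]
Suppose that $X$ is birationally superrigid. Then the birational involution $u\mapsto-u-\gamma_1/\gamma_0$ is an automorphism, and it is linear because $-K_X\sim H$. It fixes the ratios of $x_0,\dots,x_n$, so $\gamma_1/\gamma_0$ agrees on $X$ with a linear form $\ell$. Since $\deg\gamma_1<\deg X$, we get $\gamma_1=\ell\gamma_0$ as polynomials, that is,
\[
t^2(\alpha_1-\ell\alpha_0)=\beta_0(2\beta_1-\ell\beta_0).
\]
In particular $\alpha_1\equiv\ell\alpha_0\pmod{\beta_0}$. This is impossible for general $\alpha_1$, and in any case it determines $\ell$ independently of $t$. The right side of the displayed equation is nonzero because $\beta_0\nmid\beta_1$. So the equation determines $t^2$.
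\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Let $m\ge250$ and choose $f_0,g_0$ general of the form \eqref{eq:fg}. These linear systems have no base point other than $x$. By Bertini's theorem, (1) and (2) hold and $\cX_{0,0}$ is smooth away from $x$. Put $f_s=f_0+sf'$ and $g_s=g_0+sg'$ with $f',g'$ general, so that the general fiber of $\cX$ is smooth.

By Theorem \ref{thm:fibers}(a), the birationally superrigid fibers form a dense subset of $\bA^2$. If it were locally closed, it would be open. But by (b) and (c), it contains the origin and at most two other points of the line $(s=0)$.
\end{proof}

\appendix

\section{On the hypotheses of the original theorem}

In this appendix we keep the notation of \S\ref{sec:example}. We first show that tangencies between $F_0$ and $G_0$ do no harm. For this alone we need one more result, \cite[Theorem 1.1]{dFEM04}: an ideal $\cI$ of finite colength $l>0$ at a smooth point of an $n$-fold satisfies $l\ge n^n/(n!\,\lct(\cI)^n)$.

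\begin{prop}\label{prop:tangent}
Assume \textup{(1)} and \textup{(2)}, and let $m\gg0$. Then $X=\cX_{0,0}$ is birationally superrigid, even if it has singular points other than $x$.
\end{prop}

\begin{proof}
Write $G=G_0$ and $B=F_0\cap G$. Since $Y$ is smooth along $E$, the point $x$ is an isolated singularity of $X$. The other singular points therefore form a closed set, and they lie over the points where $F_0$ and $G$ are tangent. Along a complete curve $C$ of such points the two Gauss maps would agree, giving $(2m-1)\deg C=(m-1)\deg C$. Hence $X$ and $B$ have isolated singularities, and we are in Case II of \S\ref{sec:rigid}.

Let $v$ be a valuation centered at a singular point of $Y$, lying over $p\in G$. Its restriction to $\bC(G)$ is $ew$, where $e\in\{1,2\}$ and $w$ is a valuation centered at $p$. By the Hurwitz formula (see the proof of \cite[Proposition 5.20]{KM98}),
\[
A_Y(v)=e\bigl(A_G(w)-\tfrac12w(B)\bigr).
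\]
For rational $0<\theta<1$, the ideal $\cI=\cJ(G,\theta B)$ has finite cosupport. As $K_G+B\sim(m-1)H$, it follows from (S5) that its colength is at most
\[
h^0(G,(m-1)H)=\binom{3m-1}{m-1}\le(27/4)^m.
\]
The inequality quoted above gives
\[
\frac{w(\cI)}{A_G(w)}\le\frac{\bigl(n!\,(27/4)^m\bigr)^{1/n}}{n}.
\]
By Stirling's formula the right side tends to $\sqrt{27/4}\,\exp(-1)<0.96$, so it is at most $0.98$ for $m\gg0$. Applying \eqref{eq:J} and letting $\theta\to1$, we find $w(B)\le1.98\,A_G(w)$. Therefore
\begin{equation}\label{eq:hundred}
A_Y(v)\ge\frac{eA_G(w)}{100}\ge\frac n{100}\ge16.
\end{equation}
In particular $Y$ is terminal, and Lemma \ref{lem:canonical} applies at its smooth points.

Let $\tM$ and $\cJ$ be as in the proof of that lemma. Apply Proposition \ref{prop:pigeonhole} again, now with $q=400$, $r=\lfloor n/400\rfloor$, and sections whose ratios are local coordinates on $G$ at $p$. Condition (iii) holds for $m\gg0$ by (P3). We obtain a nonzero multilinear polynomial $h\in\cJ^{400}$ in these coordinates. By Lemma \ref{lem:lc} on $G$ and \eqref{eq:hundred},
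\[
400\,v(\cJ)\le e\,w(h)\le eA_G(w)\le100A_Y(v).
\]
So \eqref{eq:final} holds for $v$ as well. Thus $(Y,\tM)$ is canonical, and we finish as in the proof of Theorem \ref{thm:rigid}.
\end{proof}

Next we show that the exceptions in Theorem \ref{thm:fibers}(c) cannot be dropped.

\begin{expl}\label{expl:exception}
In \eqref{eq:fg}, take $\beta_0,\beta_1,\alpha_0,\alpha_2$ general and $\alpha_1=2\beta_0\beta_1$. The forms $\alpha_0u^2+\alpha_2$ have no common zero other than $x$, so (1) and (2) hold by Bertini's theorem. For $t=\pm1$ we have
\[
\cX_{0,t}=(\gamma_0u^2+\gamma_2=0)
\]
with $\gamma_0$ and $\gamma_2$ general. This hypersurface is smooth away from $x$, and $E\cong(\gamma_0=0)$ is smooth. The projection from $x$ contracts the divisor $(\gamma_0=\gamma_2=0)$. By Theorem \ref{thm:rigid}, $\cX_{0,\pm1}$ is birationally superrigid. Its involution is the automorphism $u\mapsto-u$.
\end{expl}

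Finally we turn to condition (3).

\begin{prop}\label{prop:global}
If $F_0$ has isolated singularities, then some fiber $\cX_{s,t}$ with $s\ne0$ is singular.
\end{prop}

\begin{proof}
Choose $s\ne0$ such that $F_s$ has isolated singularities, and drop the subscript $s$ from $f,g,F,G$. Suppose that $\cX_{s,t}$ is smooth for all $t$. Taking $t=0$ shows that $G$ and $F\cap G$ are smooth. So $\nabla g$ defines a subbundle $\cO(m)\subseteq\cO(2m-1)^{\oplus(n+2)}$ on $\bP^{n+1}$, and the quotient bundle $Q$ satisfies
\[
c_{n+1}(Q)=\frac{(2m-1)^{n+2}-(m-1)^{n+2}}{m}>(2m-1)^{n+1}.
\]

Consider the section of $Q$ induced by $\nabla f$. It vanishes where $\nabla f=\kappa\nabla g$ for some $\kappa$, and then $2f=\kappa g$ by Euler's formula. Since $F\cap G$ is smooth, its zero scheme misses $G$. It is therefore the critical scheme of the function $f/g^2$ on $\bP^{n+1}\setminus G$. A critical point with nonzero value $t^{-2}$ would be a singular point of $\cX_{s,t}$. So the critical points are the singular points of $F$, and $c_{n+1}(Q)$ is the sum of their Milnor numbers. B\'ezout's theorem, applied to the partial derivatives of $f$ in a general affine chart, bounds this sum by $(2m-1)^{n+1}$. This is a contradiction.
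\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:original}]
Over any open set on which (3) holds, Theorem \ref{thm:fibers} gives the assertion for every fiber other than the exceptional ones in part (c). If (3) is read on a neighborhood of the origin, these are removed by deleting at most two points. If (3) is read on all of $\bA^2$, there is nothing left to check, by Proposition \ref{prop:global}.
\end{proof}

\end{document}
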